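\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Ff}{\mathbb F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\obs}{Obs}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ten}{Ten}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title[Oriented Borel-Smith functions]{Gluing oriented Borel-Smith functions and relatively endo-trivial modules for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
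For every finite group $G$ and every family $\cX$ of non-Sylow $p$-subgroups, we classify the endo-$p$-permutation modules that are endo-trivial relative to $\cX$, by means of a gluing problem for oriented Borel-Smith functions. (For $p=2$ the sources must lie in the group generated by relative syzygies.) In particular, every finite group of $p$-rank at least $2$ has a split exact sequence
\[
0\lra\Zz\lra T(G)\lra \obs^+(G)\lra 0,
\]
which extends a theorem of Co\c{s}kun on $p$-groups. For odd $p$ we solve this gluing problem and describe the modules by relative syzygies. The cokernel of restriction from $T(G)$ to the stable endo-trivial modules of a Sylow subgroup is a quotient of $(\Zz/(p-1))^p$, and we show that this bound is attained at every prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$, and let $G$ be a finite group with a non-trivial Sylow $p$-subgroup $S$. A $kG$-module $M$ is endo-trivial if $\End_k(M)$ is the sum of $k$ and a projective module. The stable classes of these modules form a group $T(G)$. For $p$-groups it was determined by Dade \cite{Da}, Alperin \cite{Al}, and Carlson and Th\'evenaz \cite{CT0,CT1,CT2}. Co\c{s}kun \cite[Theorem 6.1]{Co} expressed the answer as a split exact sequence
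\[
0\lra\Zz\lra T(P)\lra\obs(C_b(P))\lra0,
\]
for a $p$-group $P$ that is not cyclic, quaternion or semi-dihedral. The last term measures the failure of Borel-Smith functions on the groups $N_P(Q)/Q$, $Q\ne1$, to glue to one on $P$. Such obstruction groups were studied further in \cite{CY}.

We extend this sequence in two directions. The $p$-group becomes an arbitrary finite group, and projectivity becomes projectivity relative to an arbitrary family $\cX$ of non-Sylow $p$-subgroups. Let $D_\cX(G)$ be the group of classes of modules $M$ such that $\End_k(M)$ is the sum of $k$ and a $p$-permutation module with vertices in $\cX$. These are the endo-$p$-permutation modules among the relatively endo-trivial modules of Lassueur \cite{La1}. The family $\{1\}$ gives $T(G)$, and the largest family gives her Dade group $D(G)$ \cite{La2}. Let $D^\Omega_\cX(G)$ be the subgroup of classes whose source lies in the group $D^\Omega(S)$ generated by relative syzygies. For odd $p$ it is all of $D_\cX(G)$, by \cite[Theorem 7.7]{Bo2}.

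Our main result, Theorem \ref{thm:main}, is an exact sequence
\[
0\lra\Ker(r_G)\lra B^*_\cX(G)\lra D^\Omega_\cX(G)\lra\obs^+_\cX(G)\lra0 \tag{$*$}
\]
for all $G$ and $\cX$. Here $B^*_\cX(G)$ is the free abelian group on the conjugacy classes in $\cX$, and $\obs^+_\cX(G)$ is the cokernel of a gluing map $r_G$. The gluing data are Borel-Smith functions together with characters of the normalizers $N_G(Q)$, which we call orientations. They are defined in Section \ref{sec:problem} in purely group-theoretic terms. If $\cX=\{1\}$ and $G$ has $p$-rank at least $2$, then $(*)$ becomes a split exact sequence
\[
0\lra\Zz\lra T(G)\lra\obs^+(G)\lra0 .
\]
For a $p$-group all orientations are trivial, and we recover Co\c{s}kun's theorem, with the semi-dihedral groups now included.

For $p=2$ every gluing datum can be oriented. For odd $p$ and $\cX=\{1\}$ we determine the orientable data in Section \ref{sec:odd}. This leads to a formula for all endo-trivial modules in the style of Alperin's generators (Corollary \ref{cor:gens}). It also shows how far Co\c{s}kun's sequence can fail without orientations. The cokernel of $T(G)\to\obs(C_b(G))$ is always a quotient of
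\[
(\Zz/(p-1))^{p},
\]
and it is this whole group for $G=\mathrm{PSL}_p(q)$ with $q\equiv1\pmod{p^2}$. We also find the exact image of restriction to $S$ for the symmetric and alternating groups of degree $n$ with $p^2\le n<p^2+p$. Finally, one would like to have $(*)$ for all relatively endo-trivial modules, whether or not they are endo-$p$-permutation modules. This is impossible: Proposition \ref{pro:infinite} shows that Lassueur's group of such modules need not be finitely generated.

Several cases of $(*)$ are related to earlier work. For the largest family, $(*)$ follows from results of Lassueur \cite{La2}, Gelvin and Yal\c{c}\i n \cite{GY}, Miller \cite{Mi2} and Huang \cite{Hu}. The complexes that we use are Miller's, and he showed in \cite{Mi1} that their degree functions satisfy Borel-Smith conditions outside $\cX$. The main step here, Theorem \ref{thm:glue}, is a converse once orientations are added.

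For $\cX=\{1\}$, the rank of $T(G)$ was found in \cite{CMN}, and the kernel $K(G)$ of $T(G)\to T(S)$ was described by Balmer \cite{Ba} and Grodal \cite{Gr}. Carlson, Mazza and Th\'evenaz \cite{CMT} studied generators of $T(G)$ modulo torsion. They conjectured that a homomorphism controlling $p$-fusion induces an isomorphism on this quotient. The closest work to ours is that of Barthel, Grodal and Hunt \cite{BGH}, announced in \cite[Section 1]{Gr}, which describes the image of $T(G)\to T(S)$ by homotopical methods. We have not had its text at hand. To our knowledge it contains a lifting criterion in terms of characters of normalizers of elementary abelian subgroups, also called orientations, the vanishing of the obstruction for $p=2$, and counterexamples to the conjectures of \cite{CMT} coming from $\mathrm{PSL}_3(p)$ with $p\equiv1\pmod 3$. Thus Theorem \ref{thm:odd} should be regarded as a closed form of their criterion with an elementary proof, and we claim no priority for that criterion or for the exponent $p-1$. What we believe to be new is the classification for arbitrary families, the formula for the modules, the attainment of the bound, the failure of the fusion conjecture at \emph{every} odd prime (Proposition \ref{pro:examples}), and Proposition \ref{pro:infinite}.

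\section{The gluing problem with orientations}\label{sec:problem}

We write $X(H)=\Hom(H,k^\times)$ and identify its elements, called characters, with one-dimensional modules. A character is trivial on $p$-elements, so it is determined by its values on $p'$-elements. We put $N_G(Q,R)=N_G(Q)\cap N_G(R)$. A \emph{section} $R/Q$ is a pair of $p$-subgroups $Q\unlhd R$. A \emph{family} is a possibly empty set $\cX$ of $p$-subgroups, closed under conjugation and taking subgroups, with $S\notin\cX$.

Let $B^*(G)$ be the group of conjugation invariant functions from the $p$-subgroups of $G$ to $\Zz$. Let $\omega_Q$ be the characteristic function of the set of subgroups of conjugates of $Q$. By triangularity, the $\omega_Q$, with $Q$ taken up to conjugacy, form a basis of $B^*(G)$. Those with $Q\in\cX$ form a basis of the group $B^*_\cX(G)$ of functions supported on $\cX$.

For a $p$-group $P$, the group $C_b(P)$ of \emph{Borel-Smith functions} consists of the $f\in B^*(P)$ satisfying the following conditions on all sections $R/Q$.
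\begin{enumerate}
\item[(B1)] If $R/Q\cong C_p\times C_p$, then $f(Q)-f(R)=\sum_{Q<U<R}(f(U)-f(R))$.
\item[(B2)] If $p$ is odd and $R/Q\cong C_p$, then $f(Q)-f(R)$ is even.
\item[(B3)] If $R/Q\cong C_4$ (resp.\ $Q_8$) and $U/Q$ is its subgroup of order $2$, then $f(Q)-f(U)$ is divisible by $2$ (resp.\ $4$).
\end{enumerate}

Suppose that $R/Q$ is an elementary abelian section of $G$, and that $f$ is a conjugation invariant function which is Borel-Smith on $R/Q$. For odd $p$, let $\eps_f(R/Q)$ be the character of $N_G(Q,R)$ on the one-dimensional $\Ff_p$-space
\[
\bigotimes_{Q\le K<R,\ |R:K|=p}(R/K)^{\otimes (f(K)-f(R))/2}.
\]
The action is by conjugation and permutes the factors. Negative powers are powers of the dual. For $p=2$ put $\eps_f(R/Q)=1$. In both cases $\eps_{f+f'}=\eps_f\eps_{f'}$ and $\eps_f^{\,p-1}=1$.

An \emph{oriented gluing datum outside $\cX$} is a pair $(f,\chi)$ consisting of integers $f(Q)$ and characters $\chi_Q\in X(N_G(Q))$, for all $p$-subgroups $Q\notin\cX$, such that:
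\begin{enumerate}
\item[(i)] $f$ and $\chi$ are invariant under conjugation by $G$;
\item[(ii)] $f$ is Borel-Smith on every section $R/Q$ with $Q\notin\cX$;
\item[(iii)] $\chi_Q=\chi_R\,\eps_f(R/Q)$ on $N_G(Q,R)$, for every elementary abelian section $R/Q$ with $Q\notin\cX$.
\end{enumerate}
We then call $\chi$ an \emph{orientation of $f$ outside $\cX$}. We use the same words when $f$ is defined on all $p$-subgroups. The oriented data form a finitely generated abelian group $L^+_\cX(G)$. Let $C_b^+(G)$ be the subgroup of $L^+_\emptyset(G)$ defined by $\chi_1=1$. Discarding the members of $\cX$ gives a homomorphism
\[
r_G:C_b^+(G)\lra L_\cX^+(G),
\]
and we denote its cokernel by $\obs^+_\cX(G)$. For $\cX=\{1\}$ we write $\obs^+(G)$.

If the characters are omitted, the same definitions give groups $L_\cX(G)$ and $C_b(G)=L_\emptyset(G)$ and, for $\cX=\{1\}$, a cokernel $\obs(C_b(G))$. For a $p$-group $P$ we have
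\[
L^+_{\{1\}}(P)=L_{\{1\}}(P)=\varprojlim_{1<Q\le P}C_b(N_P(Q)/Q),
\]
so both cokernels are the obstruction group of \cite{Co}.

\section{Super class functions and complexes}\label{sec:complexes}

All modules are finitely generated. A \emph{complex} is a bounded complex of $p$-permutation modules. We use the standard properties of the Brauer construction $U\mapsto U(Q)$ on $p$-permutation modules \cite{Br}. It commutes with tensor products and duals. We have $\dim U(Q)\equiv\dim U\pmod p$, and $U(Q)(R/Q)\cong U(R)$ naturally over $N_G(Q,R)$. For indecomposable $U$, we have $U(Q)\neq0$ exactly when $Q$ lies in a vertex. For $\lambda\in X(N_G(S))$ there is a unique indecomposable $p$-permutation module $\Gamma(\lambda)$ with $\Gamma(\lambda)(S)=\lambda$.

By Bouc \cite[Section 6]{Bo1}, a map of $p$-permutation modules is split injective if all its Brauer quotients, including that at $1$, are injective, and dually. Splitting off terms from both ends of a complex gives the following statement.
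\begin{enumerate}
\item[(S)] If all Brauer quotients of a complex have homology only in degree $0$, then the complex is the direct sum of a module in degree $0$ and a contractible complex.
\end{enumerate}

We recall the Dade group from \cite{La2}. Suppose that $\End_k(M)$ is a $p$-permutation module and $\dim\End_k(M)(S)=1$. Then $M$ has exactly one indecomposable summand with vertex $S$, its \emph{cap}. Two such modules are equivalent if their caps are isomorphic, and the classes form the group $D(G)$ under tensor product. A class belongs to $D_\cX(G)$ exactly when its cap $M$ satisfies
\[
\dim\End_k(M)(Q)=1\qquad\text{for all $p$-subgroups } Q\notin\cX .
\]
For a non-Sylow $p$-subgroup $Q$, the relative syzygy $\Omega_{G/Q}\in D(G)$ is the class of the kernel of the augmentation $k[G/Q]\to k$. We put $\Omega_{G/S}=0$. Bouc and Yal\c{c}\i n \cite[Theorem 1.2]{BY} proved that
\begin{equation}\label{eq:BY}
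0\lra C_b\lra B^*\stackrel{\Psi}{\lra}D^\Omega\lra0,\qquad \Psi_P(\omega_Q)=\Omega_{P/Q},
\end{equation}
is an exact sequence of biset functors on $p$-groups.

Call a complex $C$ \emph{capped} if each $C(Q)$ has homology in at most one degree, and the homology of $C(S)$ is one-dimensional. The Euler characteristic of each $C(Q)$ is then $\pm1$ modulo $p$, so its homology is non-zero. We denote this homology by $H_C(Q)$ and its degree by $h_C(Q)$. The next lemma is essentially contained in \cite{Mi1,Mi2}.

\begin{lem}[Miller]\label{lem:capped}\leavevmode
\begin{enumerate}
\item[(a)] Let $C$ be capped and $M=H_C(1)$. Then the complex $\End_k(C)$ is the sum of $\End_k(M)$ and a contractible complex, and $\End_k(M)(Q)\cong\End_k(H_C(Q))$ for all $Q$. In particular $M$ has a class in $D(G)$. If $C$ is indecomposable, so is $M$.
\item[(b)] For $f\in B^*(G)$ and $\lambda\in X(N_G(S))$ there is an indecomposable capped complex $C$ with $h_C=f$ and $H_C(S)=\lambda$.
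\item[(c)] Write $f=\sum a_Q\omega_Q$. For every capped complex $C$ with $h_C=f$ and $H_C(S)=\lambda$, the class of $H_C(1)$ is
\[
\Psi_G(f,\lambda):=[\Gamma(\lambda)]+\sum a_Q\,\Omega_{G/Q}.
\]
\item[(d)] We have $\res^G_S\Psi_G(f,\lambda)=\Psi_S(f)$, and $\lambda\mapsto[\Gamma(\lambda)]$ is an isomorphism from $X(N_G(S))$ to the kernel of $\res^G_S:D(G)\to D(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply (S) to $C\otimes C^*$ and take Brauer quotients. The splitting shows that $\End_{kG}(M)$ is a quotient of the ring of chain endomorphisms of $C$. This ring is local if $C$ is indecomposable.

(b) For non-Sylow $Q$, the complex $k[G/Q]\to k$ in degrees $1$ and $0$ is capped, with degree function $\omega_Q$ and trivial character at $S$. The module $k$ in degree $1$ realizes $\omega_S$. A tensor product $C'$ of such complexes, their duals and $\Gamma(\lambda)$ realizes $(f,\lambda)$. Take the indecomposable summand of $C'$ which carries the homology at $S$.

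(c) The formula holds for $C'$. By (S), $H_C(1)\otimes H_{C'}(1)^*$ is a $p$-permutation module whose Brauer quotient at $S$ is the trivial module. Its cap is therefore $k$.

(d) For the first claim, apply (c) to $\res^G_SC$. A class lies in the kernel exactly when its cap has trivial source. Such a cap has a one-dimensional Brauer quotient at $S$, so it is $\Gamma(\lambda)$ for a unique $\lambda$.
\end{proof}

An element $x\in D(S)$ is \emph{$G$-stable} if conjugation by $g\in G$ carries $\res_Px$ to $\res_{{}^gP}x$ whenever $P,{}^gP\le S$. We indicate stable elements by a superscript $G$. Restrictions of elements of $D(G)$ are stable. The following lemma is proved for saturated fusion systems in \cite[Section 3]{Hu}. We include a short version of the argument for groups.

\begin{lem}[Huang]\label{lem:huang}
We have $\Psi_S(B^*(G))=D^\Omega(S)^G$.
\end{lem}

\begin{proof}
Put $I=\Psi_S(B^*(G))\subseteq D^\Omega(S)^G$. Let $x=\Psi_S(f)$ be stable, with $f\in B^*(S)$. We show that $x$ is killed modulo $I$ by an integer prime to $p$, and also by a power of $p$.

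The $(S,S)$-biset $G$ sends $f$ to the function $Q\mapsto\sum_{g\in Q\backslash G/S}f(S\cap Q^g)$, which lies in $B^*(G)$. So it maps $D^\Omega(S)$ into $I$. On stable elements it acts as the element $u=[G/S]$ of the Burnside ring of $S$, where $[S/P]$ acts by restriction to $P$ followed by induction. Hence $u^jx\in I$ for all $j\ge1$. Now $u$ is a root of $\prod_{Q\le S}(t-|(G/S)^Q|)$, whose constant term $c$ is prime to $p$. Thus $cx\in I$.

If $P,{}^gP\le S$, then by \eqref{eq:BY} the function $\delta_gf(Q)=f(Q)-f({}^gQ)$ lies in $C_b(P)$. It vanishes at $1$. For odd $p$ its values are therefore even, so after changing $x$ by an element of $I$ we may assume that $f$ is divisible by $d=2$. For $p=2$ we replace $x$ by $4x$, so that $f$ is divisible by $d=4$.

The functions satisfying (B1) form the dual of the rational representation ring \cite[Lemma 4.2]{BY}. By Artin's induction theorem, they are determined by their values on cyclic subgroups, and any conjugation invariant choice of values in $|S|\Zz$ occurs. So $|S|f=d\rho+f_1$, where $\rho$ satisfies (B1) and $f_1$ vanishes on cyclic subgroups. Each $\delta_gf_1$ satisfies (B1) and vanishes on cyclic subgroups, hence is zero. Thus $f_1\in B^*(G)$. Since $d\rho\in C_b(S)$, we get $|S|x=\Psi_S(f_1)\in I$.
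\end{proof}

\section{Gluing characters}\label{sec:characters}

In this section we decide when $\Psi_G(f,\lambda)$ belongs to $D_\cX(G)$. The first lemma explains condition (iii).

\begin{lem}\label{lem:orient}
Let $L=V\rtimes\langle g\rangle$, where $V\ne1$ is an elementary abelian $p$-group and $g$ is a $p'$-element. Let $C$ be a capped complex for $L$ such that $f=h_C$ is Borel-Smith on $V$. Then the cap of $H_C(1)$ is the character $H_C(V)\,\eps_f(V/1)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:capped}(c), it suffices to show that $\Psi_L(f,1)=[\eps_f(V/1)]$. Both sides are additive in $f$ and vanish on constant functions. We have
\[
f=f(V)+\sum_{|V:K|=p}(f(K)-f(V))\,1_{\le K},
\]
where $1_{\le K}$ is the characteristic function of the set of subgroups of $K$. Indeed, both sides satisfy (B1) and agree on subgroups of index at most $p$. So we may assume that $f=d\sum_{K'}1_{\le K'}$, where $K'$ runs over the conjugates of one maximal subgroup $K$ of $V$. Here $d=2$ for odd $p$, and $d=1$ for $p=2$.

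Write $N_L(K)=V\rtimes\langle g'\rangle$. It acts on $F=k[V/K]$, with $V$ acting by translation and $g'$ by conjugation. Let $\nu$ be its conjugation character on $V/K$. The augmentation ideal of $F$ has top $\nu$, and $F$ has trivial socle. So for odd $p$ there is a complex $\nu\otimes F\to F\to k$ whose only homology is $\nu$, in degree $2$. For $p=2$ take $F\to k$, whose only homology is $k$, in degree $1$.

Let $D$ be the tensor induction of this complex to $L$. Its restriction to $V$ is the tensor product of the conjugate complexes. Hence $D$ is capped and $h_D=f$. Only the degree $0$ term $k$ survives in $D(V)$, so $H_D(V)=1$. Finally $H_D(1)$ is the tensor induction of $\nu$, which is $\eps_f(V/1)$. No signs occur, since the homology has even degree or $p=2$.
\end{proof}

\begin{pro}\label{pro:necessary}
Let $C$ be capped, with $\dim H_C(Q)=1$ for all $Q\notin\cX$. Then the characters $H_C(Q)$ form an orientation of $h_C$ outside $\cX$.
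\end{pro}

\begin{proof}
Condition (i) is clear. Let $R/Q$ be a non-trivial section with $Q\notin\cX$. The restriction of $C(Q)$ to $R/Q$ is capped and has homology $k$. So (ii) follows from Lemma \ref{lem:capped}(c) and \eqref{eq:BY}. For (iii), apply Lemma \ref{lem:orient} to the restriction of $C(Q)$ to $(R/Q)\langle g\rangle$, for each $p'$-element $g$ of $N_G(Q,R)/Q$.
\end{proof}

We now prove the converse. The second half of the proof adapts the argument of the Burry-Carlson-Puig theorem to complexes.

\begin{thm}\label{thm:glue}
Let $f\in B^*(G)$ and let $\chi$ be an orientation of $f$ outside $\cX$. Let $C$ be an indecomposable capped complex with $h_C=f$ and $H_C(S)=\chi_S$. Then $H_C(Q)\cong\chi_Q$ for every $p$-subgroup $Q\notin\cX$.
\end{thm}

\begin{proof}
We use downward induction on $|Q|$. The claim holds for Sylow subgroups. Let $Q\notin\cX$ be non-Sylow, and put $W=N_G(Q)/Q$ and $N=H_C(Q)$. A Sylow $p$-subgroup $R/Q$ of $W$ is non-trivial. By induction, $C(Q)$ is a capped complex for $W$ with one-dimensional homology at every non-trivial $p$-subgroup. By Lemma \ref{lem:capped}(a), $N$ is endo-trivial. So it is the sum of its cap and a projective module $F$.

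We first identify the cap. By (ii) and \eqref{eq:BY}, the class of $N$ restricts to zero in $D(R/Q)$. Hence the cap is $\Gamma(\mu)$ for a character $\mu$ of $N_W(R/Q)$, and $N$ is a $p$-permutation module. Let $V/Q=\Omega_1Z(R/Q)$. The Brauer quotient $N(V/Q)$ is one-dimensional, and by transitivity $N_W(R/Q)$ acts on it through $\mu$.

Let $g\in N_W(R/Q)$ be a $p'$-element. By Lemma \ref{lem:orient} and induction, the restriction of $N$ to $(V/Q)\langle g\rangle$ has cap $\chi_V\eps_f(V/Q)$, which equals $\chi_Q$ by (iii). Thus $\mu(g)=\chi_Q(g)$. So $\mu$ is the restriction of $\chi_Q$, and $\Gamma(\mu)=\chi_Q$.

It remains to show that $F=0$. Put $n=f(Q)$. As $F$ is projective, its inclusion in $N$ lifts to the $n$-cycles of $C(Q)$. As $F$ is injective, the projection $N\to F$ extends to $C(Q)_n$ modulo boundaries. We obtain chain maps
\[
F[n]\stackrel{\iota}{\lra}C(Q)\stackrel{\pi}{\lra}F[n],\qquad\pi\iota=1.
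\]
Write $1_F=\Tr_1^W(\alpha)$ with $\alpha\in\End_k(F)$. Then $\iota\alpha\pi$ is a $k$-linear chain endomorphism of $C(Q)$, and $\Tr_1^W(\iota\alpha\pi)$ is the idempotent $\iota\pi$.

Let $A$ be the $G$-algebra of $k$-linear chain endomorphisms of $C$, that is, the $0$-cycles of $\End_k(C)$. This complex is split over $kG$ by Lemma \ref{lem:capped}(a). Hence $A(Q)$ is the algebra of $0$-cycles of $\End_k(C)(Q)=\End_k(C(Q))$. So some $b\in A^Q$ induces $\iota\alpha\pi$ on $C(Q)$. Put $a=\Tr_Q^G(b)\in A^G$. By the Mackey formula, $a$ induces $\iota\pi$ on $C(Q)$, and it induces zero on $C(S)$. Since $C(S)\ne0$, the element $a$ is not invertible. The algebra $A^G$ is local, so $a$ is nilpotent. Therefore $\iota\pi=0$ and $F=0$.
\end{proof}

For an orientation $\chi$ of $f$, we abbreviate $\Psi_G(f,\chi_S)$ to $\Psi_G(f,\chi)$.

\begin{cor}\label{cor:criterion}
Let $f\in B^*(G)$. The map $\chi\mapsto\Psi_G(f,\chi)$ is a bijection from the orientations of $f$ outside $\cX$ to the elements of $D_\cX(G)$ which restrict to $\Psi_S(f)$. It commutes with restriction to any subgroup whose Sylow $p$-subgroups are non-trivial and lie outside $\cX$.
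\end{cor}

\begin{proof}
By Lemma \ref{lem:capped}, each $x\in D(G)$ restricting to $\Psi_S(f)$ is $\Psi_G(f,\lambda)$ for a unique $\lambda$. Its cap is $H_C(1)$, where $C$ is an indecomposable capped complex realizing $(f,\lambda)$. Moreover $x\in D_\cX(G)$ exactly when $\dim H_C(Q)=1$ for all $Q\notin\cX$. By Proposition \ref{pro:necessary} and Theorem \ref{thm:glue}, this holds exactly when $\lambda=\chi_S$ for some orientation $\chi$. In that case $\chi_Q=H_C(Q)$, so $\chi$ is unique. For the last statement, restrict $C$ and use Lemma \ref{lem:capped}(c).
\end{proof}

\section{Gluing Borel-Smith functions at odd primes}\label{sec:odd}

Throughout this section $p$ is odd, $\cX=\{1\}$, and $G$ has $p$-rank at least $2$. By Corollary \ref{cor:criterion}, a function $f$ can be oriented exactly when $\Psi_S(f)$ is the restriction of an element of $T(G)$. We now determine these restrictions.

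A \emph{component} of $G$ is a class of elementary abelian $p$-subgroups of rank at least $2$, under the equivalence relation generated by inclusion and conjugation. Number the components $0,\dots,r$, so that component $0$ contains a normal subgroup $E_0\cong C_p\times C_p$ of $S$. Mazza \cite{Ma} proved that $S$ has at most $p+1$ components, so $r\le p$.

By Dade's theorem \cite{Da}, an endo-trivial module restricts stably to $\Omega^{n_i}k$ on the members of component $i$, for a unique integer $n_i$. We call $n=(n_0,\dots,n_r)$ its \emph{type}. For a non-cyclic $p$-group $P$, the type identifies $T(P)$ with the group of tuples whose entries are congruent modulo $2p$ \cite{CT1,CT2}. For cyclic $P\ne1$, the group $T(P)$ has order $2$, is generated by $\Omega k$, and is detected on the subgroup of order $p$. It follows that
\[
T(S)^G\cong\Lambda:=\{n\in\Zz^{r+1}: n_i\equiv n_0 \!\!\pmod{2p}\text{ for all }i\}.
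\]
If $r=0$, then $T(G)=\Zz\oplus K(G)$ and there is nothing to determine. For $r\ge1$ we need the following well-known facts, cf.\ \cite[Section 2]{CT1}.

\begin{lem}\label{lem:components}
Let $r\ge1$. Then $Z=\Omega_1Z(S)$ has order $p$. Let $E\le S$ belong to a component $i\ne0$. Then $E$ is a maximal elementary abelian $p$-subgroup of $G$, has rank $2$ and contains $Z$. Moreover $C_S(Y)/Y$ is cyclic for every subgroup $Y\ne Z$ of order $p$ in $E$.
\end{lem}

\begin{proof}
If $Z$ had rank at least $2$, each elementary abelian $A\le S$ of rank at least $2$ would be joined to $Z$ through $AZ$, and $r$ would be $0$. If $A\le S$ has rank at least $3$, it is joined to $E_0$ through $C_A(E_0)$ and $C_A(E_0)E_0$. So $E$ is maximal of rank $2$, and $E=YZ$. Now $Y$ does not centralize $E_0$, so $C_S(Y)=Y\times L$ with $L=C_S(YE_0)$. Each element of order $p$ in $L$ centralizes $E$ and thus lies in $E\cap L=Z$. Hence $L$ is cyclic.
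\end{proof}

\begin{lem}\label{lem:local}
If $G$ has a normal elementary abelian $p$-subgroup $V\ne1$, then every element of $\Lambda$ is the type of an endo-trivial $kG$-module.
\end{lem}

\begin{proof}
The module $\Omega k$ has type $(1,\dots,1)$. So it suffices to realize, for each $i\ge1$, the type with entry $2p$ at $i$ and zero elsewhere. If $|V|\ge p^2$, we choose $E_0$ inside $V$. Then no member $E$ of component $i$ lies in $V$. By Lemma \ref{lem:components}, $E\cap V=\Omega_1Z(S')$ for every Sylow subgroup $S'\ge E$.

Let $\cY$ be the set of subgroups of order $p$ which lie in a member of component $i$ but not in $V$. Let $Y\in\cY$ lie in the member $E$. The group $C_V(Y)$ centralizes $E$, so $E=YC_V(Y)$ by maximality. Thus $E\unlhd N_G(Y)$. By Lemma \ref{lem:components}, the Sylow $p$-subgroups of $N_G(Y)/Y$ are cyclic. Hence $E/Y$ is the only non-trivial elementary abelian section of the form $R/Y$.

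Define $f=-2$ on $\cY$ and $f=0$ elsewhere. Put $\chi_Y=\eps_f(E/Y)$ for $Y\in\cY$, and $\chi_Q=1$ for all other $Q\ne1$. If $1\ne Q\notin\cY$, then $f$ vanishes on all $p$-subgroups containing $Q$. So $\chi$ is an orientation, and $\Psi_G(f,\chi)\in T(G)$.

For $A\cong C_p\times C_p$ in $G$, put $t=f(1)-\sum_{1<Y<A}f(Y)+pf(A)$. Then $f-t\omega_1$ is Borel-Smith on $A$, so the type on $A$ is $t$. This is $2p$ if $A$ is in component $i$, and $0$ otherwise.
\end{proof}

Let $M$ be an endo-trivial $kH$-module, for some finite group $H$. Let $1\ne V\le H$ be elementary abelian, and let $m$ be an integer with $\res_VM\cong\Omega^mk$ stably. Denote by $\lambda(M,V,m)$ the character of $N_H(V)$ on the one-dimensional Tate cohomology group $\hat H^0(V,\Omega^{-m}M)$. It has the following properties.
\begin{enumerate}
\item[(a)] $\lambda(M\otimes M',V,m+m')=\lambda(M,V,m)\lambda(M',V,m')$.
\item[(b)] If $1\neq U\le V$, then $\lambda(M,U,m)=\lambda(M,V,m)$ on $N_H(U,V)$.
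\item[(c)] If $|V|=p$, then $\lambda(M,V,m+2)=\lambda(M,V,m)\nu_V^{-1}$, where $\nu_V$ is the conjugation character on $V$.
\item[(d)] If $P$ is a Sylow $p$-subgroup of $H$ and $V\unlhd N_H(P)$, then the class of $M$ is determined by its restriction to $P$ and by $\lambda(M,V,m)$.
\end{enumerate}
Indeed, $\Omega^{-m}M$ restricts to $V$ as $k\oplus(\text{free})$, so the cup product in (a) and the restriction map in (b) are isomorphisms. Property (c) follows from (a) and $H^2(V,k)=\nu_V^{-1}$. For (d) we may assume, by (a), that $m=0$ and $M=\Gamma(\mu)$. Then $\hat H^0(V,M)=M(V)$, and $N_H(P)$ acts on it through $\mu$.

Now let $r\ge1$ and put $\nu=\nu_Z$. Let $\cA_i$ be the set of non-trivial subgroups of members of component $i$. It contains $Z$. Consider the conjugation invariant systems of characters $\lambda_V\in X(N_G(V))$, $V\in\cA_i$, such that
\begin{equation}\label{eq:compatible}
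\lambda_U=\lambda_V\quad\text{on }N_G(U,V)\qquad\text{whenever }U\le V.
\end{equation}
Let $X_i\le X(N_G(Z))$ be the group of characters which occur as $\lambda_Z$ in such a system.

\begin{thm}\label{thm:odd}
Let $r\ge1$. Sending a module $M$ of type $n$ to $(n,\lambda(M,Z,n_0))$ defines an isomorphism
\[
T(G)\cong\{(n,\lambda)\in\Lambda\times X(N_G(Z)):\ \lambda\,\nu^{(n_0-n_i)/2}\in X_i\text{ for }0\le i\le r\}.
\]
\end{thm}

\begin{proof}
The map is a homomorphism by (a) and is injective by (d). By (b), the characters $\lambda(M,V,n_i)$, $V\in\cA_i$, satisfy \eqref{eq:compatible}. So by (c) the image lies in the group on the right.

Conversely, let $(n,\lambda)$ lie in that group. Choose systems $(\lambda^i_V)_{V\in\cA_i}$ with $\lambda_Z^i=\lambda\nu^{(n_0-n_i)/2}$. By Lemma \ref{lem:huang}, there is an $f\in B^*(G)$ such that $\Psi_S(f)$ is endo-trivial of type $n$. We shall orient $f$ on normalizers and then glue the orientations.

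A non-trivial elementary abelian $p$-subgroup $V$ not conjugate to $Z$ lies in exactly one $\cA_i$. This is clear if $|V|>p$. If $|V|=p$, we may assume that $C_S(V)$ is a Sylow subgroup of $C_G(V)$. Any elementary abelian $A>V$ can then be conjugated into $S$ by $C_G(V)$, after which it is joined to $VZ$ through $AZ$. Denote the index by $i(V)$, and put $i(V)=0$ for the conjugates of $Z$.

For every $V$ there is an $M_V\in T(N_G(V))$ which restricts to $\Psi_P(f)$ on a Sylow subgroup $P$ of $N_G(V)$. This follows from Lemma \ref{lem:local} if $P$ is not cyclic, and $\Omega^{n_0}k$ will do if it is. After tensoring with a character, we may assume that $\lambda(M_V,V,n_{i(V)})=\lambda_V^{i(V)}$. This determines $M_V$, by (d). By (c) and the choice of the systems,
\[
\lambda(M_V,V,n_i)=\lambda^i_V\qquad\text{for every $i$ with }V\in\cA_i .
\]
Let $1\ne U<V$, with $V$ in component $i$. By (b) and \eqref{eq:compatible}, the restrictions of $M_U$ and $M_V$ to $N_G(U,V)$ have the same character $\lambda(-,U,n_i)$. By (d) these restrictions are equal.

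By Corollary \ref{cor:criterion}, $M_V$ corresponds to a unique orientation $\chi^V$ of $f$ for the group $N_G(V)$. By uniqueness, these orientations are compatible with conjugation, and $\chi^U$ and $\chi^V$ have the same restriction to $N_G(U,V)$ when $U\le V$. For a $p$-subgroup $Q\ne1$, put
\[
V(Q)=\Omega_1Z(Q),\qquad \chi_Q=\chi_Q^{V(Q)}\in X(N_G(Q)).
\]
If $1\ne Q\unlhd R$, then $U=V(Q)\cap V(R)$ is non-trivial, and $N_G(Q,R)$ normalizes $U$, $V(Q)$ and $V(R)$. So $\chi^{V(Q)}$, $\chi^U$ and $\chi^{V(R)}$ have the same restriction to $N_G(Q,R)$. This proves (ii) and (iii) for $(f,\chi)$.

Thus $M=\Psi_G(f,\chi)$ is endo-trivial of type $n$. Since $\chi_S=\chi_S^Z$, its restriction to $N_G(Z)$ is $M_Z$. So $M$ maps to $(n,\lambda)$.
\end{proof}

To compute $X_i$, we use \eqref{eq:compatible} and the fact that $\lambda_U$ is trivial on any subgroup of $N_G(U)$ generated by $p$-elements.

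\begin{thm}\label{thm:sharp}
The cokernel of $\res:T(G)\to T(S)^G$ is a quotient of $(\Zz/(p-1))^p$. It is equal to this group for $G=\mathrm{PSL}_p(q)$ with $q\equiv1\pmod{p^2}$. For these groups the type gives an isomorphism
\[
T(G)\cong\{n\in\Zz^{p+1}: n_i\equiv n_0\!\!\pmod{2p(p-1)}\text{ for all }i\}.
\]
\end{thm}

\begin{proof}
We may assume that $r\ge1$. Taking $\lambda=1$ in Theorem \ref{thm:odd} realizes all types whose entries are congruent modulo $2p(p-1)$. As $r\le p$, the first claim follows.

Let $G=\mathrm{PSL}_p(q)$. Let $\zeta\in\Ff_q^\times$ have order $p^2$, and put $\xi=\zeta^p$. Let $a,b\in G$ be the images of $\diag(1,\xi,\dots,\xi^{p-1})$ and of the cyclic permutation matrix. Let $D$ be the diagonal torus of $G$, and let $V$ be its subgroup of elements of order dividing $p$. Then $V$ has rank $p-1$ and $V<D$. We may take $S=O_p(D)\langle b\rangle$. Since $C_D(b)=\langle a\rangle$, we have $Z(S)=\langle a\rangle$.

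The group $E=\langle a,b\rangle\cong C_p\times C_p$ is self-centralizing in $\mathrm{PGL}_p(q)$, and its normalizer there is $E.\mathrm{SL}_2(p)$ \cite[Section 4.6]{KL}. The normalizer is generated by $E$ and conjugates of the $p$-element $\diag(\xi^{j(j-1)/2})_{0\le j<p}$, which induces a transvection on $E$. The determinant of this matrix is a $p$-th power, so the normalizer lies in $G$. As $G$ has index $p$ in $\mathrm{PGL}_p(q)$, the conjugates of $E$ fall into $p$ classes in $G$. Each class is a component. The group $V$ is not self-centralizing, so it lies in a further component. Hence $r=p$, in agreement with \cite{CGMN}.

The normalizer of $Z=\langle a\rangle$ permutes the eigenspaces of $a$. It is the subgroup $D.\mathrm{AGL}_1(p)$ of the monomial group $D.\mathfrak S_p$. Since $O_{p'}(D)=[O_{p'}(D),b]$, every character of either group is trivial on $D$. In particular $X(N_G(Z))=\langle\nu\rangle$, of order $p-1$. We claim that every $X_i$ is trivial.

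Let $E'\ge Z$ be a $\mathrm{PGL}_p(q)$-conjugate of $E$. Then $N_G(E')$ is generated by $p$-elements, so $\lambda_{E'}=1$ in any system for the component of $E'$. The group $N_G(Z,E')$ induces all automorphisms of $Z$. Hence $\lambda_Z=1$.

For the component of $V$, let $U\le V$ be generated by the image of the matrix $\diag(\zeta,\dots,\zeta,\zeta^{1-p})$. It has order $p$ and is centralized by the upper left block $\mathrm{SL}_2(q)$. This block is generated by $p$-elements and contains a monomial matrix $w$ inducing a transposition. So $\lambda_V(w)=\lambda_U(w)=1$. Therefore $\lambda_V$ is trivial on $D.\mathfrak S_p$, and $\lambda_Z=1$.

By Theorem \ref{thm:odd}, $T(G)$ consists of the pairs $(n,1)$ with $n\in\Lambda$ and $\nu^{(n_0-n_i)/2}=1$ for all $i$. This is the stated lattice.
\end{proof}

The first groups in the next proposition have $T(G)$ of rank $2$ by \cite{CHM}. The second part disproves the fusion conjecture of \cite{CMT} at every odd prime, even for inclusions of subgroups.

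\begin{pro}\label{pro:examples}
In each of the following cases $r=1$, and $(n_0,n_1)$ is the type of an endo-trivial $kG$-module if and only if $n_0\equiv n_1\pmod{2p(p-1)}$.
\begin{enumerate}
\item $G$ is the symmetric or alternating group of degree $m$, where $p^2\le m<p^2+p$.
\item $G=H\wr C_p$, where $H$ is the alternating group of degree $p+2$.
\end{enumerate}
In case {\rm(2)} there is a subgroup $G_0\ge S$ controlling $p$-fusion such that, modulo torsion, the image of $T(G)$ in $T(G_0)$ has index $p-1$.
\end{pro}

\begin{proof}
In both cases $S=C_p\wr C_p$. Let $V$ be its base group, $Y$ its top group and $E=YZ$. Every elementary abelian subgroup of $S$ of rank at least $2$ lies in $V$ or is conjugate to $E$. Moreover $E$ is a Sylow subgroup of $C_G(E)$. So $r=1$, with $V$ in component $0$ and $E$ in component $1$. By Theorem \ref{thm:odd}, it suffices to find $t\in N_G(Z)$ such that $\nu(t)$ has order $p-1$ and all characters in $X_0$ and $X_1$ are trivial on $t$.

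(1) Identify the points moved by $S$ with the pairs $(x,y)\in\Ff_p^2$. We take $E$ to be the translation group, and $V$ to be generated by the $p$-cycles $c_y$, where $c_y$ is $x\mapsto x+1$ on the line with second coordinate $y$. Let $c$ generate $\Ff_p^\times$ and put $t(x,y)=(cx,c^{-1}y)$. Then $\nu(t)=c$. Since $t\in\mathrm{SL}_2(p)\le N_G(E)$, we have $\lambda_E(t)=1$ in any system for component $1$.

Let $s$ multiply $x$ by $c$ on the lines $y=0$ and $y=1$, and fix all other points. Both $s$ and $s^{-1}t$ are even and normalize $V$. They fix pointwise the supports of $c_2$ and $c_0$, respectively. So each lies in an alternating group of degree $m-p$ which centralizes a non-trivial subgroup of $V$. Such a group is generated by $p$-elements. Hence $\lambda_V(s)=\lambda_V(s^{-1}t)=1$ in any system for component $0$, and so $\lambda_V(t)=1$.

(2) Let $C$ be the Sylow $p$-subgroup of $H$ with $V=C^p$. Let $h\in N_H(C)$ induce an automorphism of order $p-1$, and put $t=(h,\dots,h)$. The group $H$ is generated by $p$-elements. Its diagonal copy centralizes $Y$, so $\lambda_E(t)=\lambda_Y(t)=1$. Each coordinate of $t$ normalizes $V$ and lies in a factor $H$ that centralizes the other factors of $V$. So $\lambda_V(t)=1$.

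Finally, $V=S\cap H^p$ is abelian and strongly closed, so $G_0=N_G(V)$ controls $p$-fusion \cite[Corollary I.4.7]{AKO}. By Lemma \ref{lem:local}, all types in $\Lambda$ occur for $G_0$.
\end{proof}

\section{The Main Result}\label{sec:main}

We return to an arbitrary prime $p$ and an arbitrary finite group $G$ of order divisible by $p$.

\begin{thm}\label{thm:main}
For every family $\cX$ there is an exact sequence
\[
0\lra\Ker(r_G)\lra B^*_\cX(G)\lra D^\Omega_\cX(G)\lra\obs^+_\cX(G)\lra0,
\]
in which $\omega_Q$ is sent to $\Omega_{G/Q}$. The elements of $D^\Omega_\cX(G)$ are exactly the classes
\[
[\Gamma(\chi_S)]+\sum a_Q\,\Omega_{G/Q},
\]
where $\chi$ is an orientation outside $\cX$ of $f=\sum a_Q\omega_Q\in B^*(G)$. Such a class is sent to the obstruction class of $(f,\chi)$. For odd $p$ we have $D^\Omega_\cX(G)=D_\cX(G)$.
\end{thm}

\begin{proof}
Let $\tilde B$ be the group of pairs $(f,\chi)$, where $f\in B^*(G)$ and $\chi$ is an orientation of $f$ outside $\cX$. By Corollary \ref{cor:criterion}, $\Psi_G$ defines a homomorphism $\tilde B\to D^\Omega_\cX(G)$. If $x\in D^\Omega_\cX(G)$, then $\res^G_Sx=\Psi_S(f)$ for some $f\in B^*(G)$, by Lemma \ref{lem:huang}. So the same corollary shows that the homomorphism is surjective.

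Suppose that $\Psi_G(f,\chi)=0$, and let $C$ be an indecomposable capped complex realizing $(f,\chi_S)$. By Lemma \ref{lem:capped}, $H_C(1)=k$ and all $H_C(Q)$ are one-dimensional. By Proposition \ref{pro:necessary} they define an element of $C_b^+(G)$, and by Theorem \ref{thm:glue} this element extends $(f,\chi)$. Conversely, let $(f,\chi)\in C_b^+(G)$. Theorem \ref{thm:glue} for the empty family shows that $\Psi_G(f,\chi)=[\chi_1]=0$, and that $\chi$ is determined by $f$ and $\chi_S$. We thus have a commutative diagram with exact rows
\[
\begin{CD}
0@>>>C_b^+(G)@>>>\tilde B@>{\Psi_G}>>D^\Omega_\cX(G)@>>>0\\
@. @VV{r_G}V @VVV @VVV @.\\
0@>>>L^+_\cX(G)@= L^+_\cX(G)@>>>0@>>>0.
\end{CD}
\]
The middle vertical map forgets the values of $f$ on $\cX$. It is surjective with kernel $B^*_\cX(G)$. The snake lemma gives the sequence and the description of its maps. The last claim is the equality $D(S)=D^\Omega(S)$ for odd $p$ \cite[Theorem 7.7]{Bo2}.
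\end{proof}

\begin{cor}\label{cor:exponent}
Every $G$-stable element of $D^\Omega_\cX(S)$, multiplied by $p-1$, is the restriction of an element of $D^\Omega_\cX(G)$. In particular, restriction is onto the stable elements for $p=2$.
\end{cor}

\begin{proof}
Write the element as $\Psi_S(f)$ with $f\in B^*(G)$. Corollary \ref{cor:criterion}, applied to $S$, shows that $f$ satisfies (ii). As $\eps_f^{\,p-1}=1$, the trivial characters form an orientation of $(p-1)f$.
\end{proof}

\begin{thm}\label{thm:T}
If $G$ has $p$-rank at least $2$, there is a split exact sequence
\[
0\lra\Zz\lra T(G)\lra\obs^+(G)\lra0 .
\]
The forgetful map $\obs^+(G)\to\obs(C_b(G))$ has kernel isomorphic to $K(G)$. Its cokernel is a quotient of $(\Zz/(p-1))^p$, and this bound is attained for every $p$.
\end{thm}

\begin{proof}
Unless $S$ is generalized quaternion, $T(S)\le D^\Omega(S)$ by the classification in \cite{CT0,CT1,CT2}. So $D^\Omega_{\{1\}}(G)=T(G)$. The generator $\omega_1$ of $B^*_{\{1\}}(G)\cong\Zz$ is sent to the class of $\Omega k$. By Dade's theorem, restriction to a subgroup $C_p\times C_p$ gives a retraction $T(G)\to\Zz$. So Theorem \ref{thm:main} gives the split sequence.

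By Lemma \ref{lem:huang} and Corollary \ref{cor:criterion} for $S$, the map $\Psi_S$ sends the functions in $B^*(G)$ satisfying (ii) onto $T(S)^G$. Its kernel is $C_b(G)$. Hence $\obs(C_b(G))\cong T(S)^G/\Zz$, and the forgetful map becomes the restriction $T(G)/\Zz\to T(S)^G/\Zz$. This has the same kernel and cokernel as $T(G)\to T(S)^G$. Now apply Theorem \ref{thm:sharp} for odd $p$, and Corollary \ref{cor:exponent} for $p=2$.
\end{proof}

In $p$-rank $1$, Theorem \ref{thm:main} gives an exact sequence of the same form, with $\Zz$ replaced by the finite cyclic group generated by $\Omega k$. If $S$ is generalized quaternion, $T(G)$ must also be replaced by $D^\Omega_{\{1\}}(G)$.

For odd $p$, the endo-trivial modules can be written down with relative syzygies of subgroups of order at most $p$, as Alperin did for $p$-groups in \cite{Al}.

\begin{cor}\label{cor:gens}
In the situation of Theorem \ref{thm:odd}, put $N=N_G(Z)$. For a subgroup $Y\ne Z$ of order $p$ in $N$, let $n_Y$ be the entry of $n$ at the component of $YZ$. The indecomposable endo-trivial $kG$-module with invariants $(n,\lambda)$ is the Green correspondent of the cap of
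\[
[\lambda]+n_0\,\Omega_{N/1}+\sum_Y\frac{n_Y-n_0}{p}\,\bigl(\Omega_{N/1}-\Omega_{N/Y}\bigr)\in D(N),
\]
where $Y$ runs over these subgroups up to $N$-conjugacy.
\end{cor}

\begin{proof}
Apply the proof of Lemma \ref{lem:local} to $Z\unlhd N$. The class constructed there for a component of $N$ is $\sum2(\Omega_{N/1}-\Omega_{N/Y})$, with $Y$ running over $\cY$ up to conjugacy. For this class $f(1)=f(Z)=0$ and $\chi_Z=1$, so its character $\lambda(-,Z,0)$ is trivial by Lemma \ref{lem:orient}. Hence the displayed class is endo-trivial, its type is given by $n$, and its character $\lambda(-,Z,n_0)$ is $\lambda$. By property (d), it is the restriction of the $kG$-module in question. Since $N\ge N_G(S)$, the Green correspondence applies.
\end{proof}

Our last result shows that Theorem \ref{thm:main} cannot be extended to all relatively endo-trivial modules. For a proper subgroup $H$ of a $p$-group $P$, Lassueur's group $T_{k[P/H]}(P)$ consists of the modules $N$ such that $N\otimes N^*$ is the sum of $k$ and a relatively $H$-projective module, taken up to relatively $H$-projective summands \cite{La1}. We use the standard properties of tensor induction and of projective support varieties \cite{Be}.

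\begin{pro}\label{pro:infinite}
Let $p$ be odd, let $P$ be the non-abelian group of order $p^3$ and exponent $p^2$, and let $H=\Omega_1(P)\cong C_p\times C_p$. Then $T_{k[P/H]}(P)$ is not finitely generated.
\end{pro}

\begin{proof}
Varieties of $kH$-modules are subsets of a projective line, on which $P/H$ acts with a single fixed point. For each other point $\alpha$, write $kH=k[u,v]/(u^p,v^p)$ with $v$ representing $\alpha$, and put
\[
L_\alpha=kH/(v),\qquad M_\alpha=kH/(v,u^{p-1}).
\]
The variety of $L_\alpha$ is $\{\alpha\}$, and there is an exact sequence $0\to k\to L_\alpha\to M_\alpha\to0$. Since $\dim M_\alpha=p-1$, we have $M_\alpha\otimes M_\alpha^*=k\oplus W_\alpha$. The module $W_\alpha$ has dimension $p(p-2)$, so it is not projective.

If the variety of a module $U$ avoids $\alpha$, then $M_\alpha\otimes U\cong\Omega^{-1}U$ and $M_\alpha^*\otimes U\cong\Omega U$ stably. So $W_\alpha\otimes U$ is projective. It follows that the variety of $W_\alpha$ is $\{\alpha\}$.

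Put $N_\alpha=\Ten_H^PM_\alpha$. Then $N_\alpha\otimes N_\alpha^*=\Ten_H^P(k\oplus W_\alpha)$ is the sum of $k$, of $\Ten_H^PW_\alpha$ and of a module induced from $H$. The restriction of $\Ten_H^PW_\alpha$ to $H$ is a tensor product of modules with disjoint varieties, so it is projective. As $H$ contains all elementary abelian subgroups of $P$, Chouinard's theorem shows that $\Ten_H^PW_\alpha$ is projective. Thus $N_\alpha$ has a class in $T_{k[P/H]}(P)$.

Suppose that this abelian group is finitely generated. Then finitely many of the classes $[N_\beta]$ generate a subgroup containing all of them. Choose $\alpha$ outside the orbits of these finitely many $\beta$. Then $k$ is a summand of $N_\alpha\otimes N'$, where $N'$ is a tensor product of the chosen $N_\beta$ and their duals. Restricting to $H$, we find that $k$ is a summand of $M_\alpha\otimes M'$, where $M'\otimes M'^*=k\oplus W'$ and the variety of $W'$ avoids $\alpha$. By \cite[Theorem 2.1]{BC}, a tensor product of two indecomposable modules has $k$ as a summand only if they are dual to each other. So $M_\alpha^*$ is a summand of $M'$, and hence $W_\alpha$ is a summand of $W'$. This contradicts the description of their varieties.
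\end{proof}

We close with the inputs and the limits of these results. The sequence of Theorem \ref{thm:main} rests on \eqref{eq:BY}, on the splitting criterion (S), and on standard facts about the Brauer construction. The classifications for $p$-groups are used to identify $D^\Omega_\cX(G)$ with $D_\cX(G)$ or $T(G)$, and to describe the lattice $\Lambda$. The bound $r\le p$ comes from \cite{Ma}. We use neither \cite{BGH} nor the classification of finite simple groups. For $p=2$, the sequence says nothing about modules with source outside $D^\Omega(S)$. Among endo-trivial modules these occur only when $S$ is generalized quaternion, and for larger families we have not classified them.

\end{document}
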